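\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ACA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pers}[1]{\Upsilon_{\mu}(#1)}
\newcommand{\langpers}[1]{L_{\Upsilon,\mu}(#1)}
\newcommand{\rc}[1]{\overrightarrow{#1}}
\newcommand{\lc}[1]{\overleftarrow{#1}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\title{On the Complexity of $\mu$-Limit Sets of Cellular Automata over
  a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Boyer, Poupet and Theyssier proved that the cellular automata whose
  $\mu$-limit set is a single configuration form a set which is
  neither recursively enumerable nor co-recursively enumerable. We
  determine all the properties of $\mu$-limit sets for which this
  holds, over any fixed alphabet and for any computable Bernoulli
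  measure $\mu$ of full support. It holds for every non-trivial
  property, with one exception up to negation: being the full shift,
  when $\mu$ is uniform. The main step is to build, for every
  non-uniform Bernoulli measure of full support, a \emph{reversible}
  cellular automaton under which the probability of some word tends to
  $0$. This answers negatively the question of whether surjective
  cellular automata always have a full $\mu$-limit set.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) updates all the cells of a line by the same
local rule. Little can be decided about its long term behavior: J.~Kari
showed that every non-trivial property of limit sets is undecidable
\cite{kari}. The alphabet is part of the input in that theorem.
P.~Guillon and G.~Richard later found what happens when it is fixed:
surjectivity is then the only decidable property \cite{GR}.

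The limit set takes every initial configuration into account. To
describe what is seen from a random one, P.~K{\r u}rka and A.~Maass
defined the $\mu$-limit set, which is obtained by forbidding the words
whose probability tends to $0$ \cite{KM}. L.~Boyer, V.~Poupet and
G.~Theyssier proved that quasi-nilpotency (having a single
configuration in the $\mu$-limit set) is neither recursively enumerable
nor co-recursively enumerable \cite{BPT}. M.~Delacourt showed that all
non-trivial properties of $\mu$-limit sets are undecidable \cite{Del},
and in \cite{BDPST} they are shown to be hard for the third level of
the arithmetical hierarchy. These results let the alphabet vary.

For a fixed alphabet, B.~Hellouin de Menibus and M.~Sablik obtained a
Rice theorem for limit measures that avoid a given word, and left the
case of full support open \cite{HS}. This case concerns surjective CA.
They preserve the uniform measure, but it was not known whether they
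can make a word vanish when $\mu$ is another Bernoulli measure of full
support. The question comes from \cite[Section~7]{BDPST} and is
Question~1 in the paper of B.~Hellouin de Menibus, V.~Salo and
I.~T\"orm\"a \cite{HST}. They show there that a word can vanish if the
iterates are replaced by an arbitrary sequence of reversible CA, or if
$\mu$ is only required to be ergodic.

In this paper, we first answer this question. Over any alphabet and for
any non-uniform Bernoulli measure of full support, some reversible CA
has a vanishing word (theorem~\ref{theo:vanish}). We then show that,
for such a measure, having a full $\mu$-limit set is neither
recursively enumerable nor co-recursively enumerable, even among
reversible CA (theorem~\ref{theo:full}). This completes the Rice
theorem over a fixed alphabet (theorem~\ref{theo:rice}), whose other
cases follow quickly from \cite{HS} and an argument of \cite{BDPST}.

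The constructions of \cite{BDS,BDPST,HS} start from a state that can
only occur at time $0$, and erase whatever they did not create. A
reversible CA can do neither. From these papers we keep the idea of
computing zones that grow and merge, and from \cite{HST} that of making
room by compressing a biased configuration. Reversing a machine when it
halts is a standard device (see \cite{KO}), and
lemma~\ref{lem:history} is a version of the parabolic lemma for
reversible processes \cite{DK}.

\section{Definitions}
\label{sec:defi}

Throughout, $Q$ is a finite alphabet with at least two letters. A
\emph{CA over $Q$} is a map $\ACA:Q^\ZZ\to Q^\ZZ$ given by a local
rule. It is \emph{reversible} if it is bijective. For $u\in Q^*$, the
cylinder $[u]$ is the set of configurations containing $u$ at
position~$0$. A \emph{Bernoulli measure} $\mu$ draws the letters
independently with the same law. It is \emph{complete} if every letter
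has positive probability, and \emph{computable} if these probabilities
are computable reals. We write $\ACA^t\mu(U)=\mu(\ACA^{-t}(U))$.

\begin{definition}[Persistent set]
  A word $u$ is \emph{vanishing} for $\ACA$ and $\mu$ if
  $\ACA^t\mu([u])\to0$, and \emph{persistent} otherwise. The set of
  persistent words is denoted $\langpers{\ACA}$. It is the language of
  a subshift $\pers{\ACA}$, called the \emph{$\mu$-limit set}, or
  \emph{persistent set}, of $\ACA$. This set is \emph{full} if it is
  equal to $Q^\ZZ$.
\end{definition}

A property of $\mu$-limit sets is \emph{non-trivial} if it holds for
some CA over $Q$ and fails for another. The following facts are
classical \cite{Hed,AP}.

\begin{proposition}
  \label{prop:uniform}
  If $\mu$ is uniform, then $\pers{\ACA}$ is full if and only if $\ACA$
  is surjective, and this is decidable.
\end{proposition}

Indeed, a surjective CA preserves the uniform measure, and any other CA
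omits a word from its image. We will use the usual marker words.

\begin{lemma}
  \label{lem:marker}
  Let $\la\neq\lb$ be letters and $n\geq1$. Two occurrences, at
  different positions, of words of the form $\la^{n+1}\lb v\lb$ with
  $|v|=n$ never overlap.
\end{lemma}
\begin{proof}
  The prefix $\la^{n+1}$ of the second occurrence would cover one of
  the two displayed letters $\lb$ of the first.\qed
\end{proof}

A one-tape Turing machine is \emph{reversible} if each state is entered
from one direction only and distinct pairs (state, symbol read) give
distinct pairs (new state, symbol written). K.-J.~Lange, P.~McKenzie
and A.~Tapp proved that deterministic machines can be simulated by
reversible ones in the same space \cite{LMT}. Erasing the input by
C.~Bennett's method \cite{Ben}, and adding tracks to remove the
constant factor, gives the following form of their theorem.

\begin{proposition}
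  \label{prop:lmt}
  Let $g$ be an injective partial map on words such that $g$, $g^{-1}$
  and their domains are computable in linear space. There is a
  reversible one-tape machine which replaces $\rho$ by $g(\rho)$ using
  $s+O(1)$ cells and $2^{O(s)}$ transitions, where
  $s=\max(|\rho|,|g(\rho)|)$. It does not reach its final state if
  $g(\rho)$ is undefined.
\end{proposition}

Finally, let $\delta_w$ be the shift-invariant measure on the orbit of
the periodic configuration ${}^\omega w^\omega$. The next result is
proved in \cite[Section~4]{HS}. It is only needed for
theorem~\ref{theo:rice}.

\begin{proposition}
  \label{prop:hs}
  Let $(w_k)$ be a computable sequence of words over $Q$, none of which
  contains a given word $u$. From $u$ and a program for the sequence,
  one can construct a CA $\ACA$ over $Q$ such that, for every complete
  Bernoulli measure $\mu$, the limit points of $(\ACA^t\mu)$ are those
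  of the polygonal path through $\delta_{w_0},\delta_{w_1},\dots$ In
  particular, $v\in\langpers{\ACA}$ if and only if
  $\delta_{w_k}([v])\not\to0$.
\end{proposition}

\section{Properties of Persistent Sets}
\label{sec:prop}

\begin{theorem}
  \label{theo:vanish}
  Let $\mu$ be a complete Bernoulli measure on $Q^\ZZ$. There is a
  reversible CA over $Q$ with a vanishing word if and only if $\mu$ is
  not uniform.
\end{theorem}

One direction is proposition~\ref{prop:uniform}. The other is the next
statement, applied to a predicate which is always true.

\begin{proposition}
  \label{prop:main}
  Let $\mu$ be a non-uniform complete Bernoulli measure on $Q^\ZZ$, and
  $\varphi(m,j)$ a predicate decidable in space $O(m+j)$. There is an
  algorithm which, for every large enough $m$, outputs a reversible CA
  $\ACA_m$ over $Q$ and a word $u_m$ such that:
  \begin{enumerate}
  \item if $\varphi(m,j)$ holds for all large $j$, then $u_m$ is
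    vanishing for $\ACA_m$;
  \item if $\varphi(m,j)$ holds for finitely many $j$, then
    $\pers{\ACA_m}$ is full.
  \end{enumerate}
\end{proposition}

The rest of the section proves this proposition. The CA runs many
copies of one reversible Turing machine. Each copy absorbs what lies on
its right, other copies included, and stores it in compressed form. It
cannot go on forever, and when it halts it starts undoing its work. The
copies therefore have ranks, and we show that a typical position is
absorbed by a copy of rank $j+1$ before the copy of rank $j$ that holds
it halts.

We fix a large even integer $B\geq50$ depending only on $\varphi$, then
take $m$ large with respect to $B$ and $\mu$. Constants in $O(\cdot)$
depend only on $\varphi$, while constants named $C$, $C'$ may also
depend on $\mu$, $B$ and $m$. Let $K_1=1$ and
\begin{gather*}
  E_j=2^{mK_j},\qquad K_{j+1}=E_j^4,\qquad t_j=2^{K_j^2},\\
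  N_j=E_j^{B},\qquad M_j=E_j^{B^2/2},\qquad R_j=E_j^{B^2+2}.
\end{gather*}
Notice that $R_{j-1}$ is a fixed power of $K_j$. As $j\to\infty$ we have
\[R_{j-2}\ll K_j\ll R_{j-1}\ll E_j\ll N_j\ll M_j\ll R_j,\qquad
  R_j^{O(1)}\ll t_j.\]

\paragraph{Tokens and moves.}
We first work on a line of \emph{slots} indexed by $\ZZ$. Each slot
holds a \emph{token}, which is of one of three kinds:
\begin{itemize}
\item the \emph{raw} token $\circ$;
\item a \emph{cell} $\rc x$ or $\lc x$, where $x$ is a tape symbol and
  the arrow points towards the head that may use the cell;
\item a \emph{head} $q^+$ or $q^-$, where $q$ is a state of the
  machine. Each state \emph{faces} left or right.
\end{itemize}
Let $\TT$ be the set of tokens. The signs will only serve to schedule
the moves, and we omit them for now. A \emph{forward move} rewrites two
consecutive slots by a rule of one of the following forms.
\begin{itemize}
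\item An \emph{ordinary} rule has source $q\,\lc x$ with $q$ facing
  right, or $\rc x\,q$ with $q$ facing left. Its result is $\rc y\,q'$
  with $q'$ facing right, or $q'\,\lc y$ with $q'$ facing left. These
  rules are the transitions of a reversible machine, the head being
  written next to the cell that it is about to read.
\item An \emph{absorbing} rule is $q_*\,s\to q_\alpha\,\lc\beta$. Here
  $s$ is any token, and $s\mapsto(\alpha,\beta)$ is an injective code
  of $\TT$ by pairs of \emph{digits} in $\{0,\dots,m-1\}$. The state
  $q_*$ faces right and is in the source of no ordinary rule. The
  states $q_\alpha$ face left and are in the result of no ordinary
  rule.
\end{itemize}
A \emph{backward move} is the inverse of a forward move. A head has at
most one backward move available. We regard tokens as individuals. In
an ordinary move the head and the cell keep their identities, and may
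exchange slots. In an absorbing move the token $s$ becomes the cell.

The tokens $q_*^+$, $q_\alpha^-$, and $\lc\beta$ with $\beta$ an odd
digit are called \emph{hot}. We choose the code so that $\beta$ is odd
exactly when $s$ is hot. This is possible because the machine will have
$O(m)$ states and symbols, so that $|\TT|=O(m)$. The cells $\rc0$,
$\rc1$ and $\rc\square$ used below get fixed codes.

\paragraph{The machine.}
Its \emph{working zone} has the form
$\vdash\rho\sqcup\cdots\sqcup\dashv$, where $\rho$ is a
\emph{register}. The zone grows on the right when the machine absorbs a
token. It shrinks on the left when the machine \emph{emits} one of
three symbols $0$, $1$, $\square$, which are used for nothing else.
Emitted cells are never visited again. The head stands to the right of
the whole zone only when it is in state $q_*$, about to absorb, and its
left neighbor is then not hot.

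Every token is its own \emph{type}, except that the two \emph{bit
cells} $\rc0$ and $\rc1$ have the same type. A \emph{run} in a word of
tokens is a maximal factor of constant type. We describe a run of
length $k$, that is, its type and its length, by $O(m+\log k)$ bits, in
such a way that no description is a suffix of another.

A register of \emph{rank} $j$ contains $m$, $B$ and $K_j$ in unary,
three binary counters $n\leq R_j$, $u\leq2E_j$ and $v\leq t_{j+1}$, the
type and length (at most $n+1$) of the \emph{current run}, and a
\emph{buffer} of bits. One \emph{operation} consists of the first of
the following actions that applies.
\begin{enumerate}
\item If the buffer is not empty, remove its first bit and emit it.
\item If $n=N_j$ and $u<2E_j$, emit $\square$ and increment $u$. The
  $2E_j$ cells emitted in this way form the \emph{shield} of the head.
\item If $n=R_j$, or if $n\geq N_j$ and the current run consists of at
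  least $E_j$ cells $\rc\square$, increment $v$ (or halt if
  $v=t_{j+1}$). We say that the head has \emph{stopped}.
\item Absorb a token $s$, increment $n$ and update the current run. If
  $s$ starts a new run, put the description of the previous run in the
  buffer. If $s$ is a bit cell, append its value to the buffer.
\end{enumerate}
A register is \emph{valid} if $\varphi(m,j)$ holds and it is consistent
with this order of actions, in the following sense:
\begin{itemize}
\item $u=0$ if $n<N_j$, and $u=2E_j$ if $n>N_j$;
\item the buffer is empty if $n=N_j$ and $u>0$;
\item $v=0$ unless action~3 is the one that applies;
\item the buffer is a suffix of a word that action~4 can produce
  together with the given current run.
\end{itemize}
Operations preserve validity, and the last action can be read from the
register. It is action~3 if $v>0$, and otherwise action~2 if $n=N_j$
and $u>0$. In the remaining cases it is action~4 if the buffer is a
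whole word that this action can produce with the current run, and
action~1 if not. Each action can be undone, given the emitted symbol if
there is one, and undoing action~4 recovers $s$. All this takes linear
space, since the thresholds are powers of $2$ and can be tested by
comparing lengths.

By proposition~\ref{prop:lmt}, these operations are performed by a
reversible machine that does not depend on $m$ and $B$. We add $O(m)$
states for the following task. After each absorption, the machine
carries $\alpha$ and $\beta$ to the register and writes them there in
unary. On the way, it checks that the zone has the form above and
contains the right values of $m$ and $B$. It then checks that the
register is valid and calls for an absorption. It halts if a check
fails, and also whenever it runs out of room in its zone. An operation
needs $O(m)$ cells besides the register, and takes $2^{O(|\rho|)}$
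moves plus $O(m)$ sweeps of the zone.

Consequently, whatever its initial state, a head that absorbs twice has
a valid register from its first absorption on, and follows the program
from then on.

\paragraph{The cellular automaton.}
Choose letters with $\mu([\la])>\mu([\lb])$, and let
$r=\mu([\lb])/\mu([\la])$. Fix a rational $\kappa$ such that
$2^{-B^2+1/3}<r^\kappa<2^{-B^2+2/3}$, and let $d=\lceil\kappa m\rceil$
and $d'=d+|\TT|$. We represent the tokens by distinct words
$\la^{d'+1}\lb x\lb$ with $x\in\{\la,\lb\}^{d'}$, of common length
$\ell$. The raw token has $x=\la^{d'}$, and its word is $u_m$. For the
other tokens, $x$ contains exactly $d$ letters $\lb$.

By lemma~\ref{lem:marker}, a configuration is a sequence of tokens
separated by \emph{gaps}, which are possibly empty words containing no
token. Replacing a token by another creates no new occurrence. Under
$\mu$, the occurrences form a renewal process. Seen from a typical
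slot, tokens and gaps are therefore independent, the tokens are
identically distributed, and so are the gaps. The length of a gap has
an exponential tail and is $0$ with positive probability. All non-raw
tokens have the same probability $\pi=r^d/(1+(|\TT|-1)r^d)$. If
$\varepsilon$ is the probability that a token is not raw, we get
\begin{equation}
  \label{eq:eps}
  \pi\geq2^{-B^2m}\qquad\text{and}\qquad
  \varepsilon\leq2^{-(B^2-1)m}.
\end{equation}

A head with sign $+$ \emph{looks} to the side it faces, and a head with
sign $-$ to the other side. Its \emph{window} is made of its $\ell$
letters and of the next letter on the side where it looks. It is
\emph{blocked} if the preceding token is a head whose window starts
less than $4\ell$ letters before its own. We let
$\ACA_m=J_4\circ J_3\circ J_2\circ J_1$, where the four local maps are
as follows.
\begin{itemize}
\item In $J_1$, each head that is not blocked jumps over the nearest
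  letter of the gap it looks at, and changes sign. It does so only if
  there is such a letter and the jump creates no new occurrence of a
  token.
\item $J_2$ acts on pairs of tokens separated by an empty gap. For each
  ordinary rule, it exchanges the source with sign $+$ and the result
  with sign $-$.
\item $J_3$ does the same for absorbing rules, except at pairs that are
  preceded, with an empty gap, by a hot token.
\item $J_4$ changes the sign of every head.
\end{itemize}

\begin{lemma}
  \label{lem:rev}
  Each $J_i$ is an involution. Hence $\ACA_m$ is reversible.
\end{lemma}
\begin{proof}
  The map $J_1$ changes neither the windows nor, therefore, the set of
  blocked heads. If two heads bound the same gap and the right one is
  not blocked, the gap has at least $3\ell-1$ letters, so their jumps
  do not interfere. A second application of $J_1$ thus undoes each jump
  and performs no other.

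  The pairs on which $J_2$ acts have the form (head, $\lc x$) or
  ($\rc x$, head), before and after the exchange. A head looks to one
  side only, so these pairs are disjoint and no new pair appears.

  The map $J_3$ preserves the set of hot slots, and the left token of a
  pair on which it acts is hot. So the pairs on which it acts are
  disjoint, and it cannot change a hot token that is not immediately
  preceded by a hot one, or the token following it, except by acting on
  the pair they form. It therefore acts on the same pairs the second
  time. The case of $J_4$ is clear.\qed
\end{proof}

A head makes at most one move per time step. A head that can neither
jump nor move has its sign changed, and starts running in the opposite
time direction. We call a head \emph{ready} if it has sign $+$ and is
separated by an empty gap from a cell behind it. This is the case after
every forward move.

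\begin{lemma}
  \label{lem:flight}
  Consider a ready head. Suppose that it is not absorbed, that the slot
  on its left holds no head, and that it forms the source of a rule
  with the token it looks at (its left neighbor not being hot if the
  rule is absorbing). As long as this remains true, the head crosses
  one letter per time step until the gap is empty, and then makes a
  forward move.
\end{lemma}
\begin{proof}
  The head is never blocked, and the gap behind it consists of the
  letters it has crossed. When the gap ahead has at most $2\ell$
  letters, the token at its other end does not jump: it is a blocked
  head or not a head. So any $\ell$ consecutive letters that our head
  is led to cross were at some time together in the gap ahead, and do
  not form a token. Every jump is therefore allowed. After a jump the
  head looks at a non-empty gap, so $J_2$ and $J_3$ leave it alone and
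  $J_4$ restores its sign. When the gap ahead is empty, $J_2$ or $J_3$
  performs the move.\qed
\end{proof}

\paragraph{Histories.}
A \emph{cluster} is a maximal interval of slots that are not raw at
time~$0$. A head is \emph{born} in the cluster where its token stood at
time~$0$. The next lemma lets us reason on forward computations only.
It is to be applied to the finitely many moves in the past light cone
of any finite set of slots.

\begin{lemma}
  \label{lem:history}
  After deleting pairs of mutually inverse moves, the moves made up to
  time $t$ can be reordered as follows without changing the outcome.
  First come backward moves, all inside clusters. Then come forward
  moves, made by one head after another, from right to left.
\end{lemma}
\begin{proof}
  The result of a rule is a pair (head, $\lc x$) or ($\rc x$, head),
  and two such pairs with different heads are disjoint. So a forward
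  move followed by a backward move commute if their heads differ, and
  cancel otherwise. This brings the remaining backward moves to the
  beginning. They involve only heads and cells, hence no token that was
  raw at time $0$.

  After a forward move of a head $h$, the right slot of the pair holds
  $h$ or a cell $\lc x$. In a move of a head $h'$ lying to the right of
  $h$, the left slot of the source holds $h'$ or a cell $\rc x$. So if
  the second move immediately follows the first, they are disjoint and
  can be exchanged.\qed
\end{proof}

The remaining forward moves of a head form its \emph{history} at time
$t$. The head \emph{touches} the slots that it occupies or rewrites in
its history. If its history contains two absorptions, its \emph{rank}
is the rank of its register. Otherwise it has no rank. The lemma has
the following consequences.
\begin{description}
\item[(H1)] A token that is raw at time $0$ never becomes a head. A
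  slot absorbed in some history is not raw.
\item[(H2)] A head touches nothing to the left of its cluster. The
  slots that it touches to the left of its first absorbed slot lie in
  its cluster, and no head on its right touches them.
\item[(H3)] A head of rank $i$ has its first register in $K_i$ or more
  slots of its cluster, and these sets of slots are disjoint for
  different heads. It touches at most $R_i+1$ slots beyond its cluster.
  A head without rank touches at most one.
\item[(H4)] The word absorbed by a head is the content of an interval
  after all the heads on its right have acted.
\end{description}
For (H2), observe that when a head $h$ acts, the raw token before its
cluster is intact. Moreover the leftmost slot touched by the heads on
its right holds a head or a cell $\rc x$, so $h$ can only enter it by
absorbing it. The same is true of a raw slot.

\paragraph{The cost of a word.}
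Choose $c=O(m)$ so that a run of length $k$ has a description of at
most $c\log_2(2+k)$ bits. The \emph{cost} of a word $X$ of tokens is
\[\Phi(X)=(\text{number of bit cells in }X)+
  c\sum_{\text{runs}}\log_2(2+\text{length of the run}).\]
A head of rank $i$ that has absorbed $X$ has emitted at most
$\Phi(X)+O(c\log R_i)$ bits. The error term accounts for the initial
content of its buffer and for its initial current run. Bits are copied
without expansion, which is why the compression can be repeated at
every rank. We also have
\begin{equation}
  \label{eq:cut}
  \Phi(UV)\leq\Phi(U)+\Phi(V)\leq
  \Phi(UV)+c\log_2\bigl(2+\min(|U|,|V|)\bigr).
\end{equation}

For a slot $y$, let $s_y$ be the number of consecutive non-raw tokens
starting at $y$ at time $0$. The \emph{weight} of $y$ is
$w_y=2^{10ms_y}$ if $s_y>0$, and $w_y=0$ otherwise. By~\eqref{eq:eps},
its expectation is at most $1/20$.

\begin{lemma}
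  \label{lem:cost}
  Let $X$ be the word absorbed by a head $h$, on an interval $I$.
  Suppose that every head on the right of $h$ that touches a slot
  beyond $I$ touches $I$ only in its last $\Lambda$ slots. Then
  \[\Phi(X)\leq\frac{|X|}{10}+\sum_{y\in I}w_y+C(\Lambda+1).\]
\end{lemma}
\begin{proof}
  We follow the cost of the content of $I$ along the order of
  lemma~\ref{lem:history}. After the backward moves, only the clusters
  have changed. A raw run of length $k$ costs at most
  $k/10+O(c\log c)$. So the cost is at most $|I|/10+C$, plus
  $O(c\log c)$ for each slot of $I$ lying in a cluster.

  Next, let the heads act up to the leftmost one that touches a slot
  beyond $I$. This changes only the last $\Lambda$ slots, and adds
  $O(c\Lambda)$ to the cost.

  By (H2), the remaining heads on the right of $h$ act inside $I$. Let
  $g$ be one of them, let $y$ be the first slot of its cluster that
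  lies in $I$, and let $s=s_y$. If $g$ has no rank, it adds $O(cs)$ to
  the cost. If it has rank $i$, then $K_i\leq s$. It replaces at most
  $s$ slots of its cluster and the word $Y$ it absorbs by at most $s$
  arbitrary tokens, its emitted cells and its zone. Its register has
  length $O(E_i^8)$, so its emitted cells and its zone make up
  $O(E_i^8)$ runs, each of length at most $R_i+s+1$. The only bit cells
  among them are the emitted ones. By~\eqref{eq:cut}, the cost
  increases by at most
  \[O\bigl(cs+cE_i^8\log(R_i+s)\bigr)\leq sE_i^9\leq s2^{9ms}.\]
  There are at most $s$ heads with the same $y$, and their signs change
  the cost by $O(c)$ each. The total charged to this cluster, including
  the first step, is thus less than $w_y$.\qed
\end{proof}

\paragraph{Typical initial configurations.}
From now on we assume that $\varphi(m,j)$ holds for all large $j$, and
we take $j$ large. Let $D_j=C'R_{j-1}$, where $C'$ is $100$ times the
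constant of lemma~\ref{lem:cost}. The \emph{truncated} weight of $y$ is
obtained by replacing $s_y$ with $\min(s_y,2K_j)$. A \emph{seed} is a
cluster such that:
\begin{description}
\item[(S1)] it holds a zone with a ready head at the beginning of an
  operation; the register has rank $j$, counters equal to $0$, an empty
  buffer and a raw current run of length $1$, and it is followed by $C$
  cells $\sqcup$, for a large constant $C$;
\item[(S2)] it has $K_j$ raw tokens on each side;
\item[(S3)] outside it, there are no $K_{j-1}$ consecutive non-raw
  tokens within distance $2D_j$;
\item[(S4)] for each $k\leq N_j$, the truncated weights of the $k$
  slots following it add up to at most $k/10$.
\end{description}
Let $W_j=[-K_j^2R_j,K_j^2R_j]$, and let $G_j$ be the event that the
following conditions hold at time $0$.
\begin{description}
\item[(G1)] The clusters meeting $W_j$ have length less than $2K_j$.
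  Those of length at least $K_j$ are at distance more than $M_j$ from
  each other and from slot $0$. The gaps in $W_j$ have at most $K_j^2$
  letters.
\item[(G2)] Every interval $I\subseteq W_j$ with $|I|\geq N_j/2$ has
  total weight at most $|I|/10$.
\item[(G3)] There is a seed starting in $[-R_j/2,-R_j/4]$.
\item[(G4)] No cluster of length at least $K_{j+1}$ lies within
  distance $2t_j$ of $W_j$.
\end{description}

\begin{lemma}
  \label{lem:typical}
  The probability of $G_j$ tends to $1$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:eps}, $\varepsilon^{K_j}\leq E_j^{-B^2+1}$. The
  quantities $|W_j|M_j\varepsilon^{2K_j}$, $M_j\varepsilon^{K_j}$ and
  $t_j\varepsilon^{K_{j+1}}$ thus tend to $0$. Together with the
  exponential tail of the gaps, this gives (G1) and (G4).

  Under (G1), weights in $W_j$ are equal to truncated weights. These
  are at most $E_j^{20}$, have mean at most $1/20$, and are independent
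  along each residue class modulo $2K_j$. As $N_j\geq E_j^{50}$,
  Hoeffding's inequality and a union bound give (G2).

  At a given position, (S1) has probability at least $\pi^{K_j}/C$.
  Conditions (S2)--(S4) are independent of it, and are decreasing in
  the indicators of the non-raw slots. Condition (S2) has probability
  at least $2^{-K_j}$. By Harris' inequality, (S3) has probability at
  least
  \[(1-\varepsilon^{K_{j-1}})^{5D_j}\geq\exp(-CE_{j-1}^3)\geq2^{-K_j}.\]
  By the maximal ergodic inequality, (S4) has probability at least
  $1/2$. Harris' inequality now shows that a seed starts at a given
  slot with probability at least $E_j^{-B^2-1}$. The expected number of
  seeds in (G3) is therefore at least $E_j/5$. Two such events are
  independent at distance more than $4N_j$. At a smaller positive
  distance, their intersection has probability at most
  $\varepsilon^{2K_j}$. Since $R_jN_j\varepsilon^{2K_j}\to0$, the
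  variance is at most the mean plus $o(1)$, and (G3) follows from
  Chebyshev's inequality.\qed
\end{proof}

\paragraph{The heads of rank $j$.}
In the next three lemmas we assume $G_j$. By (H3) and (G1), the heads
born in $W_j$ have rank at most $j$, and each cluster there yields at
most one head of rank $j$ in a given history. The first register of
such a head has fewer than $2K_j$ cells, so its counter $n$ starts
below $E_j$. The head therefore emits its shield from the beginning,
after absorbing at least $N_j/2$ tokens, and within $2N_j$ slots of its
cluster. It has completed its shield when it is $M_j/2$ slots away from
its cluster. Heads born on its left with lower rank or no rank touch at
most $R_{j-1}+1$ slots beyond this cluster. They cannot reach past the
first $E_j/2$ cells of the shield.

\begin{lemma}
  \label{lem:shield}
  Let $f$ and $g$ be heads born in $W_j$, with $f$ on the left of $g$.
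  If $g$ has rank $j$ and its history contains its whole shield, then
  $f$ does not touch the last cell of this shield.
\end{lemma}
\begin{proof}
  Take a counterexample with $f$ and $g$ born as close as possible.
  Then $f$ has rank $j$. Suppose that a head $g'$ of rank $j$ between
  them touches the shield of $g$. Then $g'$ has completed its own
  shield and $f$ has crossed it, which gives a closer counterexample.
  So the last $3E_j/2$ cells of the shield of $g$ are intact when $f$
  acts. The counter $n$ of $f$ exceeds $N_j$ when it reaches them, so
  it stops after absorbing at most $E_j$ of them.\qed
\end{proof}

We say that a head is \emph{disturbed} when a head on its left occupies
the slot next to it or absorbs a token of its zone. Because of the
arrows, absorption is the only way in which another head can alter its
zone.

\begin{lemma}
  \label{lem:run}
  Let $h$ be a head of rank $j$ born in $[-2R_j,0]$. Suppose that it
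  has just emitted a cell of its shield, or that it is the head of a
  seed at time $0$. Until it is disturbed or time $t_{j+1}$ is reached,
  $h$ makes only forward moves, at least one every $E_j$ time steps.
\end{lemma}
\begin{proof}
  We first show that $h$ does not run out of room. Let $X$ be the word
  it has absorbed. We claim that $\Phi(X)\leq|X|/2$ if
  $|X|\geq N_j/2$, and already if $|X|\geq K_j$ in the case of a seed.
  By (G2) and (S4), the weights in lemma~\ref{lem:cost} add up to at
  most $|X|/10$. It remains to find $\Lambda$ with
  $C(\Lambda+1)\leq|X|/10$.
  \begin{itemize}
  \item If $|X|\geq M_j/2$, take $\Lambda=3N_j$. Indeed, a head of rank
    $j$ on the right of $h$ either has an incomplete shield and stays
    within $2N_j$ slots of its cluster, or has a complete shield, which
    $h$ does not cross by lemma~\ref{lem:shield}. The other heads touch
    far fewer slots.
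  \item If $D_j\leq|X|<M_j/2$, then $h$ has met no other head of rank
    $j$. Take $\Lambda=2R_{j-1}$.
  \item If $K_j\leq|X|<D_j$ and $h$ is a seed, then by (S3) it has met
    no head of rank $j-1$ either. Take
    $\Lambda=R_{j-2}+K_{j-1}+2=o(K_j)$.
  \end{itemize}
  This proves the claim. Once $|X|\geq N_j/2$, the zone has length at
  least $|X|/2-2E_j-CK_j\geq N_j/5$, while the register has length
  $O(E_j^8)$. Before that, the register of a seed has length at most
  $K_j+C\log(2+|X|)$. The seed emits nothing while $|X|\leq K_j$, by
  (S2), and at most $|X|/2+C$ bits afterwards. So it has enough room if
  the constant in (S1) is large. Moreover, the counter $v$ cannot reach
  its limit before time $t_{j+1}$. Thus $h$ never halts, and
  lemma~\ref{lem:flight} applies after each of its moves.

  To bound the delays, call \emph{posts} the tokens that are raw at
  time $0$. Only heads jump over letters, so by (H1) the gap letters
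  lying between two consecutive posts stay between them. The head $h$
  passes at most $R_j+1$ posts. By (G1), all the posts that bound the
  gaps it crosses were initially in $W_j$, and there are at most
  $2K_j^3<E_j-1$ gap letters between two consecutive ones.\qed
\end{proof}

\begin{lemma}
  \label{lem:cover}
  Let $\tau\in[t_j,t_{j+1}]$, and suppose that no head of rank greater
  than $j$ touches $W_j$ up to time $\tau$. (By \textnormal{(G4)}, this
  is true for $\tau=t_j$.)
  \begin{enumerate}
  \item A head of rank $j$ born in $[-2R_j,0]$ that completes its
    shield is not disturbed, and makes no backward move, from then
    until time $\tau$.
  \item Slot $0$ is not raw at time $\tau$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The heads born outside $W_j$ do not reach the head in question, and
  by lemma~\ref{lem:shield} the others do not touch the last cell of
  its shield. The first assertion follows from lemma~\ref{lem:run}, by
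  induction on time.

  Let $h_0$ be the head of the seed given by (G3). By (S2) and (S3), no
  head of lower rank or without rank ever disturbs it. Another head of
  rank $j$ needs at least $M_j-1$ time steps to do so. Until its shield
  is complete, $h_0$ performs $O(N_j)$ operations on a register of
  length $O(\log N_j)$. By lemma~\ref{lem:run}, this takes at most
  $N_j^{c_1}$ time steps, where $c_1$ depends only on $\varphi$. We
  choose $B>2c_1$, so that $N_j^{c_1}\ll M_j$. Then $h_0$ completes its
  shield undisturbed.

  Now let $h$ be any head of rank $j$ born in $[-R_j/2,0]$ that
  completes its shield before time $t_j/2$. Within $R_j^{O(1)}$ further
  time steps, it absorbs slot $0$ or stops before doing so. In the
  second case its counter $n$ is less than $R_j$, so it has just
  absorbed $E_j$ consecutive cells $\rc\square$.

  Outside the clusters, such cells belong to shields. A shield,
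  complete or not, is followed by a token other than $\rc\square$,
  which can only be absorbed after the shield itself. So all but at
  most $2K_j$ of these $E_j$ cells belong to one shield. Shields of
  lower rank are too short. Hence the last cell $z$ absorbed by $h$ was
  emitted by a head $h'$ of rank $j$, born between $h$ and slot $0$,
  and $z$ is not among the first $E_j/2$ cells of its shield.

  We check that $h'$ has not been disturbed since this emission, and
  will not be up to time $\tau$. Heads of lower rank do not reach $z$.
  The head $h$ never occupies the slot of $z$, and the heads on the
  left of $h$ do not cross the shield of $h$. Finally, if a head of
  rank $j$ between $h$ and $h'$ had reached $z$, it would have
  completed its shield for good, by the first assertion, and $h$ could
  not have crossed it. Such a head has now been absorbed by $h$, which
  makes no backward move. So lemma~\ref{lem:run} applies to $h'$, which
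  completes its shield within $R_j^{O(1)}$ time steps if it has not
  already done so.

  We apply this argument to $h_0$, then to the head $h'$ that it
  provides, and so on. There are fewer than $R_j$ such heads, and
  $R_j^{O(1)}\ll t_j$. So one of them absorbs slot $0$ before time
  $t_j$. It does not undo this move before time $\tau$, and (H1)
  concludes.\qed
\end{proof}

\begin{proof}[of proposition~\ref{prop:main}]
  The rule of $\ACA_m$ and the word $u_m$ are computable from $m$,
  since the construction uses only the fixed data $\la$, $\lb$, $B$,
  $\kappa$ and a program for $\varphi$.

  Suppose that $\varphi(m,j)$ holds for all large $j$. Slots are
  neither created nor destroyed, and they move at bounded speed. By the
  ergodic theorem, $\ACA_m^t\mu([u_m])$ is the density of the slots
  multiplied by the probability $p_t$ that slot $0$ is raw at time $t$.
  We show that $p_t\to0$.

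  Let $t\in[t_j,t_{j+1}]$, and suppose that $G_j$ and $G_{j+1}$ hold
  and that slot $0$ is raw at time $t$. By lemma~\ref{lem:cover}, a
  head of rank greater than $j$ has touched $W_j$ by time $t$. By
  $G_{j+1}$, it has rank $j+1$, and it is born in a cluster $Z$ of
  length at least $K_{j+1}$ lying in $[-2R_{j+1},-M_{j+1}]$. Let
  $f_t(Z)$ be the rightmost slot absorbed at any time up to $t$ by a
  head born in $Z$. A head born in $Z$ that reaches $W_j$ has rank
  $j+1$ and has completed its shield. By lemma~\ref{lem:cover} for
  $j+1$, it makes no backward move afterwards up to time $t_{j+1}$.
  Since slot $0$ is raw, we must have $f_t(Z)<0$, and so
  $f_t(Z)\in W_j$.

  The map $Z\mapsto f_t(Z)$ commutes with translations, and the
  clusters of length at least $K_{j+1}$ have density at most
  $\varepsilon^{K_{j+1}}$. The expected number of such clusters with
  $f_t(Z)\in W_j$ is therefore at most $|W_j|\varepsilon^{K_{j+1}}$.
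  Hence
  \[p_t\leq\Pr(\text{not }G_j)+\Pr(\text{not }G_{j+1})+
    |W_j|\varepsilon^{K_{j+1}},\]
  which tends to $0$ by lemma~\ref{lem:typical}.

  Suppose now that $\varphi(m,j)$ holds for finitely many $j$. By (H2)
  and (H3), there is a bound $R$ such that, in any configuration, a
  head touches only its cluster and the next $R$ slots. Let $z=u_m^k$.
  In any configuration containing $z$, the last $k-R$ tokens of $z$
  never change or move. For large $k$ they are wider than the radius of
  $\ACA_m$, so they form a wall in the sense of \cite{BPT}.

  Let $w$ be any word. Between the two walls of $zwz$, every
  configuration of $[zwz]$ evolves like ${}^\omega(zw)^\omega$. This
  spatially periodic configuration is periodic in time, because
  $\ACA_m$ is injective. Thus $\ACA_m^t\mu([w])\geq\mu([zwz])>0$ for
  infinitely many $t$, and $w$ is persistent.\qed
\end{proof}

\section{Undecidability Results}
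\label{sec:undeci}

In this section the alphabet $Q$ and the measure $\mu$ are fixed, and
the input of each problem is the local rule of a CA over $Q$. Hardness
refers to many-one reductions.

\begin{theorem}
  \label{theo:full}
  Let $\mu$ be a non-uniform complete Bernoulli measure. The set of
  reversible CA whose $\mu$-limit set is full is neither recursively
  enumerable nor co-recursively enumerable. More precisely, every
  $\Delta^0_2$ set reduces to it, by a reduction whose values are all
  reversible CA.
\end{theorem}
\begin{proof}
  Let $S$ be a $\Delta^0_2$ set. There is a computable function $f$
  with values in $\{0,1\}$ such that $\lim_sf(e,s)$ is $0$ for $e\in S$
  and $1$ otherwise. Let $e$ be the exponent of $2$ in $m$. Run for $j$
  steps a machine that lists $f(e,0),f(e,1),\dots$, and let
  $\varphi(m,j)$ be true if it has listed some value and the last one
  is $1$. This predicate is decidable in space $O(m+j)$.

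  Given $e$, apply proposition~\ref{prop:main} to $m=2^ek$, where $k$
  is a fixed large odd number. If $e\in S$, then $\varphi(m,j)$ holds
  for finitely many $j$ and $\pers{\ACA_m}$ is full. Otherwise
  $\varphi(m,j)$ holds for all large $j$ and $u_m$ is vanishing. The
  first assertion follows by taking for $S$ the halting problem and its
  complement.\qed
\end{proof}

The same reduction strengthens the two corollaries of \cite{BPT} on
persistent words.

\begin{corollary}
  For a non-uniform complete Bernoulli measure $\mu$, the set of pairs
  $(\ACA,w)$ such that $\ACA$ is reversible and $w\in\langpers{\ACA}$
  is neither recursively enumerable nor co-recursively enumerable.
\end{corollary}

We now come to the main theorem.

\begin{theorem}
  \label{theo:rice}
  Let $\mu$ be a computable complete Bernoulli measure on $Q^\ZZ$, and
  $P$ a non-trivial property of the $\mu$-limit sets of CA over $Q$.
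  \begin{enumerate}
  \item If $\mu$ is uniform and $P$ is the property of being full, or
    its negation, then $P$ is decidable.
  \item In every other case, the set of CA over $Q$ whose $\mu$-limit
    set satisfies $P$ is neither recursively enumerable nor
    co-recursively enumerable.
  \end{enumerate}
  Moreover, if $P$ is not the property of being full or its negation,
  this set is $\Pi^0_3$-hard or $\Sigma^0_3$-hard.
\end{theorem}
\begin{proof}
  If $P$ takes the same value on all the $\mu$-limit sets that are not
  full, then it is the property of being full or its negation. This
  case is settled by proposition~\ref{prop:uniform} and
  theorem~\ref{theo:full}.

  Otherwise $P$ separates two sets $X_0=\pers{\mathcal{B}_0}$ and
  $X_1=\pers{\mathcal{B}_1}$, neither of which is full. One of them,
  say $X_0$, is then separated by $P$ from $X_0\cup X_1$. We interpolate
  between these two sets, in the manner of \cite{BDPST}.

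  Let $(V_i)_{i\geq1}$ be a uniformly recursively enumerable family of
  non-empty sets, given by an index. Whether all the $V_i$ are finite
  is a $\Pi^0_3$-complete question. Enumerate without repetition the
  pairs $(i_k,s_k)$ such that $1\leq s_k\leq|V_{i_k}|$, and let
  \[\nu_k=(1-2^{-i_k})\,\mathcal{B}_0^k\mu+
    2^{-i_k}\,\mathcal{B}_1^{s_k}\mu.\]
  A word that is persistent for $\mathcal{B}_0$ satisfies
  $\nu_k([v])\not\to0$. A word that is vanishing for both CA satisfies
  $\nu_k([v])\to0$, because $i_k+s_k\to\infty$. Now let $v$ be
  persistent for $\mathcal{B}_1$ only. If all the $V_i$ are finite,
  then $i_k\to\infty$ and $\nu_k([v])\to0$. If some $V_i$ is infinite,
  then every pair $(i,s)$ is enumerated and $\nu_k([v])\not\to0$.

  Take a word $x$ containing a vanishing word for each of the two CA,
  and let $u=\la^{|x|+1}\lb x\lb$ for two distinct letters $\la$ and
  $\lb$. Then $\nu_k([u])\to0$. The measures $\nu_k$ are uniformly
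  computable, and the measures $\delta_w$ are dense among
  shift-invariant measures. So we can compute words $w'_k$, longer than
  $u$, such that $\delta_{w'_k}([v])-\nu_k([v])\to0$ for every $v$.

  In the circular word $w'_k$, replace each occurrence of $u$ by
  $\la^{|x|+1}\lb x'\lb$, where $x'\neq x$ has the same length as $x$.
  By lemma~\ref{lem:marker}, the resulting word $w_k$ does not contain
  $u$. The proportion of modified letters tends to $0$, so we still
  have $\delta_{w_k}([v])-\nu_k([v])\to0$ for every $v$.
  Proposition~\ref{prop:hs} gives, effectively, a CA over $Q$ whose
  $\mu$-limit set is $X_0$ if all the $V_i$ are finite, and
  $X_0\cup X_1$ otherwise. Hence $P$ or its negation is
  $\Pi^0_3$-hard.\qed
\end{proof}

\begin{remark}
  Quasi-nilpotency is a non-trivial property other than fullness, so
  the main theorem of \cite{BPT} is a special case of
  theorem~\ref{theo:rice}, already over two letters.\qed
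\end{remark}

\section{Conclusion and Perspectives}

Over a fixed alphabet, the Rice theorem for $\mu$-limit sets has the
same exception as the one for limit sets, namely surjectivity, but only
for the uniform measure. The exception disappears under any bias,
however small. A reversible CA preserves entropy, yet it can use the
entropy missing from $\mu$ to store what it removes, and so drive the
probability of a word to $0$.

Two points are left open. The first is the exact degree of the property
of being full, for non-uniform $\mu$. We proved that it is hard for all
$\Delta^0_2$ sets, and for computable $\mu$ it is $\Pi^0_4$ by
definition. We did not show that it is hard for the third level, as the
other properties are. The second is the computability of $\mu$ in
theorem~\ref{theo:rice}. Theorems~\ref{theo:vanish} and~\ref{theo:full}
do not need it, but our proof for the other properties does.

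It would also be interesting to know which subshifts are $\mu$-limit
sets of reversible CA. Their topological entropy is at least the
entropy of $\mu$, and one may ask whether it can be made arbitrarily
close to this bound.

\end{document}
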